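\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Dilation Inequality for Log-Concave Probability Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the dilation inequality of Marsiglietti and Melbourne for log-concave probability measures on the integers. It uses no extreme points, no reduction to log-affine measures and no Pr\'ekopa-Leindler inequality. The only property of the measure that enters is the log-concavity of its two tails, and this property turns out to be equivalent to the inequality. The same argument proves the one-dimensional lemma of Nazarov, Sodin and Volberg.
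\end{abstract}

\vskip5mm

{\bf Keywords:} log-concave sequence, dilation inequality, hazard rate, bi-log-concavity

\section{Introduction}

A probability sequence $(p(k))_{k \in \Z}$ is log-concave if its support is an interval and
\[
p(k)^2 \geq p(k-1)\,p(k+1), \qquad k \in \Z.
\]
The binomial, Poisson and geometric laws are of this type, as are many sequences from combinatorics and convex geometry. We refer to \cite{Sta89, SW14} for surveys.

The subject of this note is the main result of Marsiglietti and Melbourne \cite[Theorem 3.10]{MM}. It states that for a log-concave probability measure $\mu$ on $\Z$, a finite or infinite interval $K$, a set $A \subset K$ and $\delta \in (0,1)$,
\begin{equation}\label{dilation}
\mu(A) \geq \mu(A_\delta)^{\delta}\, \mu(K)^{1-\delta}.
\end{equation}
Here $A_\delta$ consists of the points of $A$ around which $A$ has density at least $1-\delta$ at every scale (Definition \ref{def:core}). The large and small deviation bounds of \cite{MM} are consequences of \eqref{dilation}.

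The continuous model for \eqref{dilation} is due to Nazarov, Sodin and Volberg \cite{NSV}, and was extended to $s$-concave measures by Bobkov and Nazarov \cite{BN} and by Fradelizi \cite{Fra}. In \cite{NSV}, needle decomposition reduces the problem to a lemma on the real line. That lemma is proved in an appendix with the help of four auxiliary numerical inequalities, and the reader is invited to find a nicer argument.

On $\Z$, the proof in \cite{MM} goes through a discrete localization principle modeled on \cite{FG}. One identifies the extreme points of a set of log-concave measures under a linear constraint, deduces a four function theorem, and thereby reduces \eqref{dilation} to log-affine measures of finite support. The log-affine case then needs a separate argument, which calls on a discrete Pr\'ekopa-Leindler inequality, itself obtained by localization. The method of degrees of freedom \cite{JMNS, Ara} gives another route to the extreme points, but leaves the other steps in place. We know of no earlier proof of \eqref{dilation} that avoids this reduction.

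We work with $\mu$ directly. Suppose that $\mu(K)=1$ and put $B = K \setminus A$. A telescoping product gives a one-sided estimate for any measure with a log-concave distribution function (Theorem \ref{thm:onesided}). Applying it from both ends of a maximal interval $I$ of $\Z \setminus A_\delta$ yields
\[
\mu(B \cap I) \leq 1 - (1-\mu(I))^\delta ,
\]
and these bounds add up to \eqref{dilation} by convexity. Infinite supports need no approximation, and the position of the mode plays no role.

Several ingredients are borrowed. The decomposition of the complement of $A_\delta$ into intervals and the final convexity step are used in \cite{MM} for log-affine measures, and have their origin in the continuous theory \cite{NSV, BN}. Summation by parts also appears in \cite{MM}, where it is applied to a decreasing mass function. Cutting a measure into two pieces that preserve a given proportion is the basic move of localization \cite{LS, NSV}; see \cite[Remark 2.12]{MM} for a cut through an atom. The log-concavity of the tails is classical (see \cite{BB}). Our contribution is to sum by parts against the increments of the logarithm of the distribution function. These are monotone for every log-concave measure, so one explicit cut per interval replaces localization.

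Section \ref{sec:onesided} contains the one-sided estimate, and the proof of \eqref{dilation} is completed in Section \ref{sec:dilation}. The two remaining subsections are not needed for that proof. They identify all the measures on $\Z$ that satisfy \eqref{dilation}, and carry the argument over to the real line.

\section{A One-Sided Inequality}\label{sec:onesided}

As in \cite{MM}, double brackets denote intervals of integers, so that $\rrbracket a,b \rrbracket = \{k \in \Z : a < k \leq b\}$, and $|\cdot|$ denotes cardinality. The distribution function and the tail function of a finite measure $\mu$ on $\Z$ are
\[
G(k) = \mu(\,\rrbracket -\infty, k \rrbracket\,), \qquad T(k) = \mu(\,\llbracket k, \infty \llbracket\,).
\]

\begin{defn}
A function $f \colon \Z \to [0,\infty)$ is log-concave if $\{f>0\}$ is an interval and $f(k)^2 \geq f(k-1)f(k+1)$ for all $k$. A probability measure on $\Z$ is log-concave if its mass function is log-concave, and bi-log-concave if both $G$ and $T$ are log-concave.
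\end{defn}

The last term is taken from D\"umbgen, Kolesnyk and Wilke \cite{DKW}, who study this class on $\R$. It is immediate from the definition that if $f$ is log-concave and $c>0$, then $\min(f,c)$ is log-concave. We include the proof of the following classical fact.

\begin{prop}\label{prop:tails}
A log-concave probability measure on $\Z$ is bi-log-concave.
\end{prop}

\begin{proof}
The ratios of consecutive values of the mass function $p$ are non-increasing on its support, so $p(j-1)p(k+1) \leq p(j)p(k)$ for $j \leq k$. Summing over $j \leq k$ gives
\[
0 \leq G(k)p(k) - G(k-1)p(k+1) = G(k)^2 - G(k-1)G(k+1).
\]
The set $\{G>0\}$ is an interval because $G$ is monotone. The claim for $T$ follows by reflection.
\end{proof}

\begin{thm}\label{thm:onesided}
Let $\nu$ be a probability measure on $\Z$ whose distribution function $G$ is log-concave. Let $\delta \in (0,1)$ and $z \in \Z$, and let $B \subset \,\rrbracket z, \infty \llbracket$ satisfy $|B \,\cap\, \rrbracket z,k \rrbracket| \leq \delta (k-z)$ for all $k>z$. Then
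\[
\nu(B) \leq 1 - G(z)^\delta .
\]
\end{thm}

\begin{proof}
We may assume that $G(z)>0$. For $k>z$, put
\[
w_k = \log \frac{G(k)}{G(k-1)}, \qquad q_k = 1 - \frac{\nu(B \,\cap\, \rrbracket z,k \rrbracket)}{G(k)},
\]
and let $q_z=1$. If $k \notin B$, then $q_k \geq q_{k-1}$, since $G$ is non-decreasing. If $k \in B$, then $G(k)q_k = G(k-1)q_{k-1}$, that is, $q_k = e^{-w_k}q_{k-1}$. Hence, for $n>z$,
\begin{equation}\label{product}
q_n \geq \exp\Big( - \sum_{k=z+1}^n \one_B(k)\, w_k \Big).
\end{equation}
The $w_k$ are non-negative, and they are non-increasing by the log-concavity of $G$. The numbers $S_k = \delta(k-z) - |B \,\cap\, \rrbracket z,k \rrbracket|$ are non-negative by hypothesis. Summing by parts,
\begin{equation}\label{abel}
\sum_{k=z+1}^n \big(\delta - \one_B(k)\big) w_k = S_n w_n + \sum_{k=z+1}^{n-1} S_k (w_k - w_{k+1}) \geq 0 .
\end{equation}
By \eqref{product} and \eqref{abel}, $q_n \geq \exp(-\delta \sum_{k=z+1}^n w_k) = (G(z)/G(n))^\delta$. Now let $n \to \infty$.
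\end{proof}

\section{Applications}

\subsection{The Dilation Inequality}\label{sec:dilation}

\begin{defn}[\cite{MM}]\label{def:core}
Let $K \subset \Z$ be an interval, $A \subset K$ and $\delta \in (0,1)$. Then $A_\delta$ is the set of $z \in A$ such that
\[
|A \cap (\Delta \setminus \{z\})| \geq (1-\delta)\, |\Delta \setminus \{z\}|
\]
for every interval $\Delta$ with $z \in \Delta \subset K$.
\end{defn}

\begin{thm}[Marsiglietti-Melbourne \cite{MM}]\label{thm:dilation}
Let $\mu$ be a log-concave probability measure on $\Z$, let $K \subset \Z$ be a finite or infinite interval, and let $A \subset K$ and $\delta \in (0,1)$. Then
\[
\mu(A) \geq \mu(A_\delta)^{\delta}\, \mu(K)^{1-\delta}.
\]
\end{thm}

\begin{proof}
The case $\mu(K)=0$ is trivial. Conditioning on $K$ preserves log-concavity, so by homogeneity we may assume that $\mu(K)=1$. By Proposition \ref{prop:tails}, the functions $G$ and $T$ of $\mu$ are log-concave. Put $B = K \setminus A$. For $z \in A_\delta$ and $k>z$, Definition \ref{def:core} with $\Delta = \llbracket z,k \rrbracket \cap K$ gives
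\begin{equation}\label{sparse}
|B \,\cap\, \rrbracket z,k \rrbracket| \leq \delta (k-z),
\end{equation}
and the mirror inequality holds to the left of $z$.

Call a maximal interval of $\Z \setminus A_\delta$ a \emph{gap}, and let $\varphi(x) = 1-(1-x)^\delta$. We claim that every gap $I$ satisfies
\begin{equation}\label{gap}
\mu(B \cap I) \leq \varphi(\mu(I)).
\end{equation}
Let $\theta = 1-\mu(I)$, so that the right-hand side is $1-\theta^\delta$. We may assume that $\theta>0$. Define $c \in [0,1]$ by requiring that the masses to the left and to the right of $I$ be $c\theta$ and $(1-c)\theta$. Cut $\mu$ at its $c$-quantile, dividing an atom if necessary. That is, write $\mu = \mu_- + \mu_+$, where
\[
\mu_- \text{ has distribution function } \min(G,c), \qquad \mu_+ \text{ has tail function } \min(T,1-c).
\]
These measures have total masses $c$ and $1-c$.

If $c>0$, there is mass to the left of $I$, so $z = \min I - 1$ exists. It lies in $A_\delta$ by the maximality of $I$, and $G(z) = c\theta$. The probability measure $\mu_-/c$ has the log-concave distribution function $\min(G,c)/c$, whose value at $z$ is $\theta$. By \eqref{sparse}, Theorem \ref{thm:onesided} applies to the set $B \cap I$ and gives
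\[
\mu_-(B \cap I) \leq c\,(1-\theta^\delta).
\]
This also holds, trivially, if $c=0$. By reflection, $\mu_+(B \cap I) \leq (1-c)(1-\theta^\delta)$. Adding the two bounds proves \eqref{gap}.

The gaps cover $B$, and their masses add up to $m = 1-\mu(A_\delta)$. If $m=0$ there is nothing to prove. Otherwise, since $\varphi$ is convex and $\varphi(0)=0$,
\[
1-\mu(A) = \sum_I \mu(B \cap I) \leq \sum_I \varphi(\mu(I)) \leq \sum_I \frac{\mu(I)}{m}\, \varphi(m) = 1 - \mu(A_\delta)^\delta . \qedhere
\]
\end{proof}

\subsection{Characterization of the Admissible Measures}

The one property of $\mu$ used above is also necessary.

\begin{thm}\label{thm:char}
A probability measure $\mu$ on $\Z$ satisfies \eqref{dilation} for all intervals $K$, all $A \subset K$ and all $\delta \in (0,1)$ if and only if it is bi-log-concave.
\end{thm}

\begin{proof}
For $K = \,\rrbracket -\infty,k+1 \rrbracket$ and $A = \,\rrbracket -\infty,k \rrbracket$, one has $A_{1/2} = \,\rrbracket -\infty,k-1 \rrbracket$. Thus \eqref{dilation} with $\delta = 1/2$ reads $G(k)^2 \geq G(k-1)G(k+1)$. The reflected sets give the same for $T$.

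For the converse, the proof of Theorem \ref{thm:dilation} applies once we know that conditioning on $K$ preserves bi-log-concavity. Let $s$ be the mass to the left of $K$, and let $f = \min(G, s+\mu(K))$, which is log-concave and non-decreasing. The conditional distribution function is $(f-s)_+/\mu(K)$. Whenever $f(k-1)>s$, the arithmetic-geometric mean inequality gives
\[
\big(f(k-1)-s\big)\big(f(k+1)-s\big) \leq \big(\sqrt{f(k-1)f(k+1)} - s\big)^2 \leq \big(f(k)-s\big)^2 .
\]
So $(f-s)_+$ is log-concave (compare \cite[Lemma 2.11]{MM}). The tail function is handled by reflection.
\end{proof}

\begin{ex}
The measure with masses $\frac38, \frac28, \frac38$ at three consecutive integers is bi-log-concave, because $5^2 \geq 3 \cdot 8$. It therefore satisfies \eqref{dilation}, although it is not even unimodal.
\end{ex}

\subsection{The Continuous Setting}

In this subsection $|\cdot|$ is Lebesgue measure. For a Borel subset $A$ of an interval $K \subset \R$, let $A_\delta$ be the set of $z \in A$ such that $|A \cap \Delta| \geq (1-\delta)|\Delta|$ for all bounded intervals $\Delta$ with $z \in \Delta \subset K$.

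\begin{thm}[Nazarov-Sodin-Volberg \cite{NSV}]
Inequality \eqref{dilation} holds for every probability measure $\mu$ on $\R$ with a log-concave density.
\end{thm}

\begin{proof}
We first check Theorem \ref{thm:onesided} for an absolutely continuous $\nu$ with log-concave distribution function $G$, and a Borel set $B \subset (z,\infty)$ with $|B \cap (z,x]| \leq \delta(x-z)$ for all $x>z$. Assume that $G(z)>0$. On $(z,\infty)$, the right derivative $w$ of $\log G$ is non-negative and non-increasing. The function $q(x) = 1-\nu(B \cap (z,x])/G(x)$ is positive and locally absolutely continuous on $[z,\infty)$, and almost everywhere
\[
q' = w\,(1-q-\one_B) \geq -w\, q\, \one_B .
\]
The superlevel sets of $w$ are intervals with left endpoint $z$, so $\int_z^x w \one_B \leq \delta \int_z^x w$. Hence $q(x) \geq (G(z)/G(x))^\delta$, and letting $x \to \infty$ gives $\nu(B) \leq 1-G(z)^\delta$.

Now assume, as before, that $\mu(K)=1$, and put $B = K \setminus A$. The distribution function and the tail function of a log-concave density are log-concave \cite{BB}. Let $F$ be the closed set of points $z \in \R$ such that $|B \cap J| \leq \delta |J|$ for every bounded interval $J$ with endpoint $z$. Then $A_\delta = A \cap F$, and $B \cap F$ is a null set by the Lebesgue density theorem. Taking the components of $\R \setminus F$ as the gaps, and their finite endpoints as the points $z$, the proof of Theorem \ref{thm:dilation} gives $\mu(A) \geq \mu(F)^\delta \geq \mu(A_\delta)^\delta$.
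\end{proof}

\end{document}
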